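# A short proof of the characterization of forbidden pairs for spanning Θ-subgraphs of 2-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *Θ-graph* is formed by joining two vertices by three internally disjoint paths. A graph is *$\{R,S\}$-free* if neither $R$ nor $S$ occurs in it as an induced subgraph. Li, Sang and Wang determined the pairs of connected graphs $R,S$ for which all 2-connected $\{R,S\}$-free graphs, cycles excepted, have spanning Θ-subgraphs. Their proof classifies the minimal claw-free counterexamples into seven infinite classes. In this paper we give a short proof that avoids the classification. It needs only the structure of a minimal nontrivial side of a 2-cut.

## 1. Introduction

Graphs are finite and simple unless they are called multi-graphs. Undefined terms are as in Bondy and Murty [2].

Let $G$ be a graph and $X\subseteq V(G)$. We write $\langle X\rangle$ for the subgraph induced by $X$, $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $L(G)$ for the line graph. The *claw* is $K_{1,3}$, and $P_t$ is the path on $t$ vertices. The graph $N_{i,j,k}$ is a triangle with disjoint pendant paths of lengths $i,j,k\ge0$ at its three vertices. We put $B_{i,j}=N_{i,j,0}$ and $Z_i=N_{i,0,0}$.

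Forbidden pairs for hamiltonicity were determined by Bedrossian [1]. For graphs that are not too small, the answer is as follows.

**Theorem 1** (Faudree and Gould [5]). *Let $R$ and $S$ be connected graphs on at least three vertices, neither equal to $P_3$. All 2-connected $\{R,S\}$-free graphs on at least ten vertices are hamiltonian exactly when one of $R,S$ is the claw and the other is an induced subgraph of $P_6$, $B_{1,2}$, $N_{1,1,1}$ or $Z_3$.*

Wang and Xiong [9] solved the corresponding problem for Hamilton paths in 2-connected graphs. For graphs other than cycles, having a spanning Θ-subgraph lies between these two properties. Its forbidden pairs are given by the theorem that we reprove here.

**Theorem 2** (Li, Sang and Wang [6]). *Let $R$ and $S$ be connected graphs on at least three vertices, neither equal to $P_3$. The following are equivalent.*

1. *Every 2-connected $\{R,S\}$-free graph other than a cycle has a spanning Θ-subgraph.*
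2. *Up to exchanging $R$ and $S$, either $(R,S)=(K_{1,4},P_4)$, or $R=K_{1,3}$ and $S$ is an induced subgraph of $B_{1,5}$, $B_{2,4}$, $N_{1,1,4}$ or $N_{1,2,3}$.*

The proof in [6] follows Brousek's approach to hamiltonicity [3]. It lists all minimal claw-free counterexamples and then searches each of the seven resulting classes for the four graphs. We neither use nor reprove that list.

We keep from [6] the study of 2-cuts in a minimal counterexample, and most of the examples for necessity. Claims 1–5 below have counterparts in Claims 2–6 of [6], but are proved here from scratch. Three changes shorten the proof.

- A direct argument shows that every vertex of degree at least 3 lies in a 2-cut. This removes the separate analysis of 3-connected graphs and the appeal to the theorem of Oberly and Sumner [7].
- One lemma about a three-vertex path in a multi-graph replaces the Euler trail criteria and the lists of minimal multi-graphs.
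- One induced path replaces the description of the chains that join two 2-cuts.

Section 2 states the structural result that we need, Theorem 3. Section 3 collects some tools. Theorem 3 is proved in Section 4, and Theorem 2 in Section 5.

## 2. Minimal claw-free graphs

### 2.1. Frames, sides and threads

A *frame* is a spanning subgraph that is a cycle or a Θ-graph. A Hamilton cycle with a chord is a Θ-graph, so a graph other than a cycle has a frame if and only if it has a spanning Θ-subgraph. A frame contains both edges at every vertex of degree 2.

An *obstruction* is a 2-connected claw-free graph that has no frame, although all its 2-connected proper induced subgraphs have frames. Every 2-connected claw-free graph without a frame has an obstruction as an induced subgraph.

Let $\{x,y\}$ be a 2-cut of a 2-connected claw-free graph $G$. Each of $x,y$ has a neighbor in every component of $G-\{x,y\}$. Since $G$ is claw-free, there are exactly two components, and the neighbors of $x$ (or of $y$) in either component form a clique. The vertex sets of the two components are the *sides* of $\{x,y\}$.

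A side is *thin* if all its vertices have degree 2 in $G$, and *thick* otherwise. A thin side is the interior of an $x$–$y$ path. A thick side is *minimal* if it properly contains no thick side of any 2-cut.

A *thread* is a path of length at least 2 whose inner vertices have degree 2 and whose ends have degree at least 3. It is *short* if its ends are adjacent, and *long* otherwise.

### 2.2. The structure of a minimal thick side

**Theorem 3.** *Every obstruction has a thick side. Let $C$ be a minimal thick side, with 2-cut $\{x,y\}$, and let $U$ be the set of vertices of $C$ of degree at least 3. Then $C$ can be partitioned into threads, and $U\cup\{x,y\}$ into cliques of size at least 3, called the* nodes *of $C$, such that:*

1. *each of these threads has its ends in different nodes;*
2. *an edge between different nodes is $xy$ or joins the two ends of one of these threads;*
3. *each short thread in $C$ has length 2.*

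## 3. Preliminaries

### 3.1. Some useful results

The only outside theorem that we use is the following.

**Theorem 4** (Seinsche [8]). *The vertex set of a connected $P_4$-free graph on at least two vertices can be split into two nonempty parts with all possible edges between them.*

**Lemma 1.** *Let $G$ be 2-connected and $X\subseteq V(G)$. If $N(X)$ is a clique and $G-X$ has at least three vertices, then $G-X$ is 2-connected.*

*Proof.* In a path with both ends outside $X$, each excursion into $X$ can be replaced by an edge within $N(X)$. So a cut-vertex of $G-X$, or a disconnection of $G-X$, would contradict the 2-connectivity of $G$. ∎

**Lemma 2.** *If a graph $G$ has independence number at most $t$ and has at least $t$ vertices, then $V(G)$ can be partitioned into exactly $t$ paths.*

*Proof.* In a partition into the fewest paths, the initial vertices are pairwise nonadjacent. So there are at most $t$ paths. Split them until there are $t$. ∎

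### 3.2. Links and spiders

An *$(i,j,k)$-spider* consists of three paths, its *legs*, of lengths $i,j,k\ge1$, which share only their first vertex, the *center*.

We use a standard correspondence (see, e.g., [4]). If $H$ has an $(i,j,k)$-spider as a subgraph, then $L(H)$ has an induced $N_{i-1,j-1,k-1}$. The converse holds when $H$ is triangle-free: a triangle of $L(H)$ then comes from three edges at one vertex, and nonadjacent vertices of $L(H)$ are disjoint edges of $H$. Likewise, an induced $P_t$ in $L(H)$ comes from a path of length $t$ in $H$.

A *long link* between $u$ and $v$ is a $u$–$v$ path of length at least 3. A *short link* is a path $umv$ together with a pendant edge at its *middle vertex* $m$. Links are always added with new inner vertices. In the line graph, a long link becomes a path of length at least 2 and a short link becomes a triangle. Thus the graphs $L(H)$ in the next lemma are unfoldments in the sense of [6].

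**Lemma 3.** *Let $F$ be a connected loopless multi-graph with at least three vertices and minimum degree at least 3. Let $H$ arise from $F$ by replacing every edge by a link. Then $L(H)$ has induced copies of $N_{1,3,3}$, $B_{2,4}$ and $N_{1,1,5}$.*

*Proof.* We find a $(2,4,4)$-, a $(1,3,5)$- and a $(2,2,6)$-spider in $H$. Crossing a link takes at least two edges. Moreover, at either end of a link there is a *stub*: a path of length 2 in the link that starts at this end and avoids the other end.

Take a path $uvw$ in $F$, with edges $e=uv$ and $f=vw$. Let $g_v$ be a third edge at $v$. By symmetry we may assume that $g_v$ is not incident with $u$. Choose an edge $g_w\notin\{f,g_v\}$ at $w$, and then an edge $g_u\notin\{e,g_w\}$ at $u$. These five edges are distinct.

Form three legs at $v$: the stub of $g_v$; the link $e$ followed by the stub of $g_u$; and the link $f$ followed by the stub of $g_w$. They contain a $(2,4,4)$-spider.

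If the link $e$ is long, the second leg has length at least 5, so the legs also contain a $(1,3,5)$-spider. If $e$ is short, use its middle vertex as the center. The pendant edge, the leg through $u$ ending in the stub of $g_u$, and the leg through $v$ and $w$ ending in the stub of $g_w$ have lengths $1$, $3$ and at least $5$.

For a $(2,2,6)$-spider it suffices to find a three-vertex path of $F$ and three further distinct edges, two at its first vertex and one at its last. If at most one edge joins $u$ and $w$, use $uvw$, two edges at $u$ other than $e$, and an edge at $w$ that is neither $f$ nor incident with $u$. Otherwise use the path $uwv$ with last edge $f$, together with $e$ and a second $uw$-edge at $u$, and $g_v$ at $v$. ∎

## 4. Proof of Theorem 3

Let $G$ be an obstruction.

**Claim 1.** *Let $P$ be a non-spanning path of $G$ whose inner vertices have no neighbors outside $P$. Then all inner vertices of $P$ have degree 2.*

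*Proof.* Let $p,q$ be the ends of $P$, and let $X\neq\emptyset$ be its interior. Then $X$ is a side of $\{p,q\}$. Let $Q$ be a shortest $p$–$q$ path whose interior is a nonempty subset of $X$. The graph $G'$ induced by $Q$ and the other side is 2-connected, and the inner vertices of $Q$ have degree 2 in $G'$.

If $G'\neq G$, then $G'$ has a frame, which must contain $Q$. Replacing $Q$ by $P$ gives a frame of $G$, a contradiction. So $G'=G$, and the claim follows. ∎

**Claim 2.** *Every vertex $v$ of degree at least 3 lies in a 2-cut.*

*Proof.* Suppose not. Then $G-v$ is 2-connected and has a frame $T$. No edge of $T$ has both ends in $N(v)$, since otherwise $v$ could be inserted into that edge. Hence, for every $u\in N(v)$, the set $N_T(u)$ is disjoint from $N(v)$. As there is no claw centered at $u$, this set is a clique of $G$.

By Lemma 2, $N(v)$ can be partitioned into two paths. Joining them through $v$ gives a path $Q$ with vertex set $N(v)\cup\{v\}$ and with ends $p,q\in N(v)$. Put $A=N(v)\setminus\{p,q\}$, which is nonempty.

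Add to $T$ the path $pvq$ and all edges inside the cliques $N_T(u)$ for $u\in A$. In the resulting 2-connected subgraph of $G$, the set $A$ is independent and the neighborhood of each of its vertices is a clique. Deleting these vertices one at a time and applying Lemma 1, we see that $G-A$ is 2-connected.

So $G-A$ has a frame. It contains $pvq$, because $v$ has degree 2 in $G-A$. Replacing $pvq$ by $Q$ gives a frame of $G$, a contradiction. ∎

Since $G$ is not a cycle, Claim 2 shows that it has a 2-cut. Two thin sides would give a Hamilton cycle, so $G$ has a thick side. Let $C$, $\{x,y\}$ and $U$ be as in the theorem, and let $D$ be the other side of $\{x,y\}$.

**Claim 3.** *For $z\in C$, neither $\{x,z\}$ nor $\{y,z\}$ is a 2-cut.*

*Proof.* Suppose that $\{x,z\}$ is a 2-cut. The connected set $D\cup\{y\}$ lies in one of its sides. The other side $C_1$ lies in $C\setminus\{z\}$, and so is thin.

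Put $C_2=C\setminus(C_1\cup\{z\})$. The clique $N(x)\cap C$ meets $C_1$, so it misses $C_2$. Hence either $C_2$ is a thin side of $\{y,z\}$, or $C_2$ is empty and $yz$ is an edge. In both cases $C$ is the interior of an $x$–$y$ path. By Claim 1 it is thin, a contradiction. ∎

**Claim 4.** *Neither $x$ nor $y$ has a neighbor of degree 2 in $C$. Every $z\in U$ has exactly one.*

*Proof.* If $s\in C$ has degree 2, then $N(s)$ is a 2-cut. It is not $\{x,y\}$, because $C$ is thick. So the first statement follows from Claim 3.

Let $z\in U$. By Claims 2 and 3 there is a 2-cut $\{z,z'\}$ with $z'\notin\{x,y\}$. Suppose that $z'\in D$. By Claim 3, every vertex of the nonempty set $C\setminus\{z\}$ is joined to both $x$ and $y$ within $(C\setminus\{z\})\cup\{x,y\}$. By 2-connectivity, every vertex of $D\setminus\{z'\}$ is joined to $x$ or $y$ within $(D\setminus\{z'\})\cup\{x,y\}$. Thus $G-\{z,z'\}$ is connected, a contradiction.

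Hence $z'\in C$, and the side of $\{z,z'\}$ that avoids $D\cup\{x,y\}$ is a proper subset of $C$. This side is thin, so $z$ has a neighbor of degree 2 in $C$.

Suppose that $z$ has two such neighbors $s,t$. They are nonadjacent, as $z$ is not a cut-vertex. Let $s',t'$ be their other neighbors. Since $G$ is claw-free, $N(z)\subseteq\{s,t,s',t'\}$. So $N(\{s,z,t\})=\{s',t'\}$, and $s'\ne t'$ by 2-connectivity. Claim 1, applied to $s'sztt'$, shows that $z$ has degree 2, a contradiction. ∎

By Claim 4 and 2-connectivity, $C$ is partitioned into threads, whose ends are the vertices of $U$. For $z\in U$, let $\bar z$ be the neighbor of $z$ along its thread, and let $z^*$ be the other end of the thread. Put also $x^*=y$ and $y^*=x$.

For $z\in U\cup\{x,y\}$, let $M(z)$ be the set of neighbors of $z$ in $U\cup\{x,y\}$ other than $z^*$. We need two facts.

- Each $M(z)$ is a clique. For $z\in\{x,y\}$ it equals $N(z)\cap C$. For $z\in U$ it is the set of neighbors of $z$ outside its thread, and none of these is adjacent to $\bar z$.
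- If $z\in U$, then $|M(z)|\ge2$. Indeed, $M(z)\neq\emptyset$ because $z$ has degree at least 3. If $M(z)=\{w\}$, then the thread of $z$ extended by the edge $zw$ contradicts Claim 1.

**Claim 5.** *$M(z)\cap M(z^*)=\emptyset$ for every $z\in U$.*

*Proof.* Suppose that $w\in M(z)\cap M(z^*)$. Every vertex of $M(z)\setminus\{w,w^*\}$ lies with $z^*$ in the clique $M(w)$, and hence belongs to $M(z^*)$. The same holds with $z$ and $z^*$ exchanged. So $M(z)$ and $M(z^*)$ differ at most in $w^*$, and we may assume that $M(z)\subseteq M(z^*)$.

Let $W$ be the thread from $z$ to $z^*$. Then $N(V(W))=M(z^*)$ is a clique, so $G-V(W)$ is 2-connected by Lemma 1. Since $|M(z)|\geq2$, it stays 2-connected when $z$ is put back. The resulting graph has a frame, and this frame contains an edge $zu$ with $u\in M(z)\subseteq M(z^*)$. Replacing $zu$ by $zWz^*u$ gives a frame of $G$, a contradiction. ∎

For $z\in U$ put $K(z)=M(z)\cup\{z\}$, a clique of size at least 3. These cliques cover $U\cup\{x,y\}$. We check that any two that meet are equal.

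If $w\in M(z)\cap U$, then $w^*\notin K(z)$ by Claim 5. So $K(z)\subseteq K(w)$, and by symmetry $K(z)=K(w)$. This settles the case of two cliques sharing a vertex of $U$. If $K(z)$ and $K(w)$ share $x$, with $z\neq w$, then $z,w\in M(x)$ are adjacent, and $w\ne z^*$ by Claim 5. So again $w\in M(z)$. The same applies to $y$.

Take the distinct cliques $K(z)$ as the nodes. Statements (1) and (2) hold by the definition of $M(z)$. For (3), let $z$ be adjacent to $z^*$. A vertex of $M(z)$ is adjacent to neither $\bar z$ nor $z^*$, so $\bar z$ is adjacent to $z^*$, as there is no claw at $z$. This proves Theorem 3. ∎

## 5. Proof of Theorem 2

We use the following graphs. The graphs $G_1,G_2,G_3$ and $L(H_1),L(H_2),L(H_3)$ are the smallest members of six of the families of examples in [6].

- $G_1=K_{2,4}$ and $G_2=K_{1,1,4}$.
- $G_3$ consists of a clique $\{v_1,v_2,v_3,v_4\}$, two vertices with neighborhood $\{v_1,v_2\}$, and two with neighborhood $\{v_3,v_4\}$.
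- $H_0$ is $K_4$ with every edge subdivided $n$ times, where $n\geq3$.
- $H_1$ is formed by joining a vertex $c$ to each of $u_1,u_2,u_3$ by three short links.
- Let $J$ consist of two vertices, the *poles*, joined by two short links. To form $H_2$, take two disjoint copies of $J$ and add a perfect matching from the poles of one to the poles of the other.
- To form $H_3$, take two disjoint copies of $J$ and add a vertex $c$ adjacent to all four poles.

The graphs $G_1,G_2,G_3,H_0$ are 2-connected. Each $H_r$ is triangle-free and is 2-edge-connected once its leaves are deleted, so each $L(H_r)$ is 2-connected as well.

**Lemma 4.** *None of $G_1,G_2,G_3,H_0,L(H_0),\dots,L(H_3)$ has a frame.*

*Proof.* A frame has at most two vertices of odd degree and has no two edge-disjoint cycles. In $G_1,G_2,G_3$, the edges at the vertices of degree 2 already contain two edge-disjoint cycles. A frame of $H_0$ would contain all its edges, and so have four vertices of degree 3.

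Let $T$ be a frame of $L(H_0)$ or $L(H_1)$ with the fewest edges. In the triangle arising from a short link, $T$ contains the two edges at the vertex of degree 2. It omits the third edge, since deleting that edge would leave a Hamilton cycle. So exactly three edges of $T$ leave the triangle arising from a vertex of degree 3 in $H_0$, or from a vertex $u_r$ in $H_1$. Each such triangle therefore contains a vertex of odd degree in $T$. There are at least three of these triangles and they are disjoint, a contradiction.

Let $T$ be a frame of $L(H_2)$ or $L(H_3)$. The edge sets of the two copies of $J$ are disjoint sides in the line graph, with no edge between them. So for one of these sides $X$, with 2-cut $\{x,y\}$, the edges of $T$ meeting $X$ form a forest. Its only possible leaves are $x$ and $y$, so it is an $x$–$y$ path with interior $X$.

This path passes through both vertices of degree 2 in $X$, and so uses neither of the two edges joining their neighbors. Hence it crosses exactly twice between the two triangles arising from the poles. But it starts in one of these triangles and ends in the other, a contradiction. ∎

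**Proof of the necessity in Theorem 2.** Assume statement (1). Every graph in Lemma 4 has $R$ or $S$ as an induced subgraph, and we may assume that $G_1$ has $R$. Then $R$ is $K_{1,3}$ or $K_{1,4}$, or $R$ has an induced $C_4$.

Take $n=|V(S)|$ in the definition of $H_0$. The graph $L(H_0)$ is $R$-free, so it has an induced copy of $S$. This copy is too small to meet two of the four triangles. Hence $S$ is a path or some $N_{i,j,k}$.

Suppose that $R\neq K_{1,3}$. Then the triangle-free graph $H_0$ is $R$-free, so $S$ is a path on at least four vertices. Since $G_2$ is $\{P_4,C_4\}$-free, $R=K_{1,4}$. Since $G_3$ is $\{K_{1,4},P_5\}$-free, $S=P_4$.

Now let $R=K_{1,3}$, so that $S$ is an induced subgraph of $L(H_1)$, $L(H_2)$ and $L(H_3)$. A path in $H_1$ that starts at $c$ or avoids $c$ has length at most 4. So no path in $H_1$ is longer than 8. If $S$ is a path, it therefore has at most eight vertices and is an induced subgraph of $B_{1,5}$.

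Otherwise $S=N_{i-1,j-1,k-1}$ with $1\le i\le j\le k$, and each of $H_1,H_2,H_3$ contains an $(i,j,k)$-spider. We go through the possible centers, comparing triples coordinatewise.

*In $H_1$, the triple $(i,j,k)$ is at most $(4,4,4)$, $(2,2,6)$ or $(1,3,5)$.* The first bound holds for the center $c$. At a center $u_r$, a leg avoiding $c$ has length at most 2, and a leg through $c$ has length at most $2+4$. At a middle vertex, the legs starting towards the leaf, $u_r$ and $c$ have lengths at most $1$, $3$ and $5$.

*In $H_2$, either $i=1$, or $i=2$ and $k\le5$.* A middle vertex as center gives $i=1$. At a pole, two legs enter its links. One of them avoids the other pole of that copy, and so has length at most 2. All three neighbors of the center lie on the spider. Hence any leg can at best cross one link and one matching edge and then take two more edges, so $k\le 5$.

*In $H_3$, we have $j\le3$.* At $c$, a leg of length at least 4 uses both poles of a copy of $J$, so two such legs leave no room for a third. At a pole, the two legs entering its links have length at most 2. At a middle vertex, one leg has length 1, and another avoids $c$ and has length at most 3.

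Together these show that $(i,j,k)$ is at most $(2,3,4)$, $(1,2,6)$, $(2,2,5)$ or $(1,3,5)$. So $S$ is an induced subgraph of $N_{1,2,3}$, $B_{1,5}$, $N_{1,1,4}$ or $B_{2,4}$. ∎

Sufficiency follows from the next two theorems.

**Theorem 5.** *Every 2-connected $\{K_{1,4},P_4\}$-free graph $G$ has a frame.*

*Proof.* We may assume that $G$ has at least four vertices. Split $V(G)$ into $A$ and $B$ as in Theorem 4. If one part is a single vertex $a$, apply Theorem 4 to the connected graph $G-a$ instead, and add $a$ to the smaller part. Thus we may assume that $2\le|A|\le|B|$.

As $G$ is $K_{1,4}$-free, $\langle B\rangle$ has independence number at most 3. If $|A|\ge3$, Lemma 2 partitions $B$ into $|A|$ paths. Alternating them with the vertices of $A$ gives a Hamilton cycle. If $|A|=2$, partition $B$ into two or three paths. Extending each to a path between the two vertices of $A$ gives a frame. ∎

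**Theorem 6.** *Every obstruction $G$ has induced copies of $B_{1,5}$, $B_{2,4}$, $N_{1,1,4}$ and $N_{1,2,3}$.*

*Proof.* We use Theorem 3. For a minimal thick side $C$, let $\{x,y\}$ be its 2-cut and $D$ the other side. Since $C$ contains a thread, it has at least two nodes.

**Case A. Some minimal thick side $C$ has at least three nodes.**

Suppose first that $x$ and $y$ lie in different nodes. Let $Q$ be a shortest $x$–$y$ path whose interior is a nonempty subset of $D$. If $xy$ is an edge, then $Q$ has length 2, since there is no claw at $x$. Put $G^*=\langle C\cup V(Q)\rangle$, and count $Q$ as one more thread.

Suppose instead that $x$ and $y$ lie in the same node $K$, and put $Z=K\setminus\{x,y\}$. Then $Z$ separates $C\setminus Z$ from $D$. Also $C\setminus Z$ contains the other end of each thread starting in $Z$, a vertex of degree at least 3. So $|Z|\ge3$, by 2-connectivity and the minimality of $C$. Put $G^*=\langle C\rangle$, and count $Z$ as a node in place of $K$.

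In both situations, the nodes and threads are the vertices and edges of a connected loopless multi-graph $F$ with at least three vertices and minimum degree at least 3. Moreover $G^*=L(H)$, where $H$ arises from $F$ by using a short link for each short thread and a long link of suitable length for each long thread. By Lemma 3, $G^*$ has induced copies of $N_{1,3,3}$, $B_{2,4}$ and $N_{1,1,5}$. These contain the four required graphs.

**Case B. Every minimal thick side has exactly two nodes.**

Let $C$ be a minimal thick side, chosen to contain a short thread if possible. Let its nodes be $A$ and $B$, with $x\in A$. Since $|B|\ge3$, there are two threads $W_1,W_2$ in $C$, with $W_i$ running from $a_i\in A$ to $b_i\in B$, and there is a third vertex $b\in B$. We take $W_1$ short if possible.

Let $\widehat W_1$ be the edge $a_1b_1$ if $W_1$ is short, and $W_1$ itself otherwise. As before, $\bar z$ is the neighbor of an end $z$ along its thread.

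**Claim 6.** *There is an induced path $P=v_0v_1\dots v_m$ with $v_0=x$, $v_1,\dots,v_m\in D$ and $m\ge4$, such that $v_m$ is not adjacent to $y$. If $W_1$ is long, then $m\ge5$.*

*Proof.* Suppose that $D$ is thin. Then $V(G)$ is partitioned into $|B|\ge 3$ paths from $A$ to $B$ and at most one path with both ends in $A$. Choose two or three of the $A$–$B$ paths so that an even number remain. With edges in $A$ and $B$, the chosen paths form a cycle or a Θ-graph having an edge inside $A$. The remaining paths, if any, can be joined by edges in $A$ and $B$ into one path with both ends in $A$. Inserting this path into that edge gives a frame, a contradiction.

So $D$ is thick and contains a minimal thick side $C'$. Take a shortest path in $G-y$ from $x$ to the 2-cut of $C'$, and call its last vertex $x'$ (possibly $x'=x$). This path is induced, lies in $(D\cup\{x\})\setminus C'$, and meets that 2-cut only in $x'$.

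Label $C'$ in the same way as $C$, using primes, with $x'\in A'$. Continue the path by
$$x'a_1'\,\widehat W_1'\,b_1'b_2'\bar b_2'.$$
The result is an induced path of length at least 4. Its last vertex has both its neighbors in $C'$, so it is not adjacent to $y$. If $W_1$ is long, then so is $W_1'$ by the choice of $C$, and the length is at least 5. ∎

We now find the four graphs. Each subgraph below is induced, by Theorem 3(2) and because there are no edges between $C$ and $D$.

*The graph $N_{1,1,4}$.* The triangle $xa_1a_2$ with the paths $a_1\bar a_1$, $a_2\bar a_2$ and $P$ is an $N_{1,1,m}$.

*The graphs $B_{1,5}$ and $B_{2,4}$.* Both are induced subgraphs of $B_{2,5}$. If $W_1$ is short, take the triangle $a_1\bar a_1b_1$ with the paths $b_1b_2\bar b_2$ and $a_1v_0\dots v_m$. If $W_1$ is long, take the triangle $xa_1a_2$ with the paths $W_1$ and $P$. Either choice contains an induced $B_{2,5}$.

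*The graph $N_{1,2,3}$.* If $b$ has no neighbor on $P$, take the triangle $xa_1a_2$ with the paths $a_2\bar a_2$, $a_1\widehat W_1b_1b$ and $P$. Their lengths are $1$, at least $2$, and at least $4$.

Otherwise $b=y$. The neighbors of $y$ on $P$ are nonadjacent to $b_1$, so they form a clique. The path $a_2v_0\dots v_m$ is induced, and $y$ is adjacent to neither of its ends. Since $G$ is claw-free, $y$ cannot have exactly one neighbor on it. So the neighbors of $y$ on $P$ are $v_i$ and $v_{i+1}$ for some $i$ with $0\le i\le m-2$.

The triangle $yv_iv_{i+1}$ with the paths
$$yb_1\bar b_1,\qquad v_i\dots v_0a_2\bar a_2,\qquad v_{i+1}\dots v_m$$
is an $N_{2,\,i+2,\,m-i-1}$. Here $m-i-1\ge1$, and either $i+2\ge3$, or $i=0$ and $m-i-1\ge3$. So it contains an induced $N_{1,2,3}$. ∎

**Proof of the sufficiency in Theorem 2.** Assume statement (2), and let $G$ be a 2-connected $\{R,S\}$-free graph other than a cycle. If $(R,S)=(K_{1,4},P_4)$, then $G$ has a frame by Theorem 5. If $R=K_{1,3}$, then by Theorem 6 no induced subgraph of $G$ is an obstruction, so again $G$ has a frame. As $G$ is not a cycle, it has a spanning Θ-subgraph. ∎
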